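\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf P}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathbf C}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\m}{\mathfrak m}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\II}{\mathit{II}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}

\title[A Torelli theorem for ramification divisors]{A Torelli theorem for ramification divisors of general projections}
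\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a general projection of a smooth projective variety onto a projective space of the same dimension can be recovered from its ramification divisor.
Recovery up to finitely many choices was known for a large class of varieties.
We prove that recovery is unique for every sufficiently ample embedding of every smooth projective variety other than the projective line.
For incompressible varieties, which include all curves, we obtain a complete answer with no positivity hypothesis.
Uniqueness fails only for rational normal curves and for Legendrian varieties, and in the latter case exactly two projections share a ramification divisor.
\end{abstract}

\maketitle

\section{Introduction}

A finite map from a smooth variety $X$ to a projective space singles out a divisor on $X$, the locus where the map is not \'etale.
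Does this divisor determine the map, up to a change of coordinates on the target?
For the projective line the answer is no.
A general set of $2d-2$ points is the critical set of a Catalan number of inequivalent rational functions of degree $d$ \cite{Gol}.
The aim of this paper is to show that the line is exceptional.

To make the question precise, let $X\subset\P^n$ be a smooth, non-degenerate, complex projective variety of dimension $r$, with $1\le r<n$.
Set $L=\O_X(1)$, and let $W\subset H^0(X,L)$ be the space of linear forms.
A general subspace $V\subset W$ of dimension $r+1$ defines a finite map $X\to\P^r$, with a ramification divisor $R(V)$.
Following Deopurkar, Duryev, and Patel \cite{DDP}, we call
\[
\rho\colon \Gr(r+1,W)\dashrightarrow |K_X\otimes L^{r+1}|,\qquad V\mapsto R(V),
\]
the \emph{projection-ramification map}.
We write $\deg\rho$ for its degree onto its image.
A general projection is determined by its ramification divisor exactly when $\deg\rho=1$.

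Flenner and Manaresi \cite{FM} proved that $\rho$ is generically finite if $X$ is \emph{incompressible}, which means that every $V$ defines a dominant map $X\dashrightarrow\P^r$.
The same conclusion is obtained in \cite{DDP} when the dual variety of $X$ is a hypersurface.
That paper also asks for the degree of $\rho$, and computes it for several varieties of minimal degree.
We determine the degree for all incompressible varieties and for all sufficiently ample embeddings.

\subsection{Incompressible varieties}
Every curve is incompressible.
So is every surface whose Picard group is generated by $L$, since a net that maps a surface onto a curve has reducible general member.

Besides the rational normal curves, there is a second source of non-uniqueness.
Recall that $X\subset\P^{2r+1}$ is \emph{Legendrian} if some symplectic form on $\C^{2r+2}$ vanishes on all affine tangent spaces of $X$.
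Such varieties are plentiful \cite{LM}; for instance, every curve has a Legendrian embedding in $\P^3$ \cite{Bry}.
On a Legendrian variety, $V$ and its symplectic complement $V^\perp$ have the same ramification divisor (Proposition~\ref{prop:legendrian}).
Our first theorem says that nothing else goes wrong.

\begin{maintheorem}\label{thm:A}
Let $X\subset\P^n$ be smooth, non-degenerate, and incompressible.
\begin{enumerate}
\item If $X$ is a rational normal curve, then $\deg\rho=\frac{(2n-2)!}{n!\,(n-1)!}$.
\item If $X$ is Legendrian, then $\deg\rho=2$.
\item In all other cases, $\rho$ is birational onto its image.
\end{enumerate}
\end{maintheorem}

Part (1) is classical, and the twisted cubic belongs to both (1) and (2).
The proof is completed in Section~\ref{sec:proofA}.

\subsection{Sufficiently ample embeddings}
In dimension at least two, very positive embeddings are not incompressible, and $\rho$ then has a base locus.
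A different method applies to them.

\begin{maintheorem}\label{thm:B}
Let $X\not\cong\P^1$ be a smooth projective variety of dimension $r\ge1$, and let $A$ be a very ample line bundle on $X$.
There is an integer $k$ with the following property.
If $L$ is a line bundle such that $L\otimes A^{-k}$ is nef, then the projection-ramification map of the complete linear series of $L$ is birational onto its image.
\end{maintheorem}

Theorem~\ref{thm:B} is deduced in Section~\ref{sec:proofB} from an explicit numerical criterion (Theorem~\ref{thm:criterion}).
Taking $X=\P^r$ with $r\geq 2$, we find that a general endomorphism of $\P^r$ of large degree is determined by its critical hypersurface, up to composition with an automorphism.

\subsection{Further remarks}
The two theorems are counterparts of Chisini's conjecture, proved for generic projections of surfaces by Kulikov \cite{Kul}, in which the branch curve takes the place of the ramification divisor.
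Uniqueness questions of a similar kind have been studied for projections from a point \cite{FM2} and for determinant maps of vector bundles on curves \cite{BV}.

Theorem~\ref{thm:A} rests on a general fact about Grassmannians (Theorem~\ref{thm:grass}).
If the image of a finite linear projection of a Grassmannian is not a linear space, then its general fibers are the orbits of a group of automorphisms.
The central idea of the proof, pulling back conormal sections of minimal rational curves and exploiting the isotropy group, is due to Hwang and Mok \cite{HM}.
They used it for maps from homogeneous spaces onto smooth varieties, and we adapt it to singular images.
The role of the symplectic involution for such projections was found by Huang, Sottile, and Zelenko \cite{HSZ}, in their study of generalized Wronski maps.

The proof of Theorem~\ref{thm:B} follows the pattern of the generic Torelli theorems of Donagi \cite{Don} and Green \cite{Gre}.
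We recover $V$ from $R(V)$ together with the tangent space to the image of $\rho$.
The main estimate is obtained by specializing to projections from points of $X$, a device that \cite{DDP} uses to prove generic finiteness.

\subsection{Further questions}
We do not treat varieties that are compressible and not very positively embedded.
Suppose that the dual of $X$ is a hypersurface, and that $X$ is neither Legendrian nor of minimal degree.
Is $\rho$ then birational onto its image?
Our bounds are surely far from optimal.
For $\P^2$ embedded by $\O(d)$, Theorem~\ref{thm:criterion} applies when $d\ge47$, whereas the only failure we know is $d=2$, where $\deg\rho=3$ \cite[\S6.3]{DDP}.

\subsection{Notation and conventions}
The ground field is $\C$, and varieties are irreducible.
We write $G=\Gr(r+1,W)$, and $|U|$ for the projective space of lines in a vector space $U$.
For $x\in X$, we let $N_x\subset W$ be the space of sections that vanish to order at least two at $x$.
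It has dimension $n-r$, and its annihilator $\widehat T_x\subset W^*$ is the affine tangent space of $X$ at $x$.
We use Zak's theorem that the Gauss map $x\mapsto\widehat T_x$ is finite and birational onto its image \cite[\S I.2]{Zak}.
Section numbers in \cite{DDP} refer to the arXiv version.

\subsection{Organization}
Section~\ref{sec:map} collects formulas for $\rho$ and its differential.
Sections~\ref{sec:incomp} and~\ref{sec:ample} contain the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}, respectively.
The second of these uses the first only in the case of curves.

\section{The projection-ramification map and its differential}\label{sec:map}

\subsection{Jacobians}
Sections $w_0,\dots,w_r$ of $L$ have a \emph{Jacobian}
\[
J(w_0,\dots,w_r)\in H^0(X,K_X\otimes L^{r+1}).
\]
In local coordinates $y_1,\dots,y_r$ and a local trivialization of $L$, it is the determinant of the matrix with rows $(w_i,\partial w_i/\partial y_1,\dots,\partial w_i/\partial y_r)$.
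If $v=(v_0,\dots,v_r)$ is a basis of $V$, then $J(v)\ne0$ exactly when $V$ defines a dominant map, and in that case $R(V)$ is the divisor of $J(v)$.
By definition,
\begin{equation}\label{eq:schubert}
J(v)\text{ vanishes at }x\iff V\cap N_x\neq0.
\end{equation}

Let $\cJ$ be the span of the Jacobians of tuples in $W$.
Since $J$ is multilinear and alternating, $\rho\colon G\dashrightarrow|\cJ|$ is a linear projection of the Pl\"ucker embedding.
If $X$ is incompressible, then $\rho$ is a morphism with $\rho^*\O(1)=\O_G(1)$, and so it is finite.

Put $E=\sum y_i\,\partial/\partial y_i$.
Column operations give the local formulas
\begin{equation}\label{eq:local}
\begin{aligned}
J(w,y_1,\dots,y_r)&=w-Ew,\\
J(w,y_1,\dots,w',\dots,y_r)&=(w-Ew)\frac{\partial w'}{\partial y_i}-\frac{\partial w}{\partial y_i}(w'-Ew'),
\end{aligned}
\end{equation}
where $w'$ replaces $y_i$.

\begin{proposition}\label{prop:legendrian}
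If $X$ is Legendrian, then $\rho(V)=\rho(V^\perp)$ for general $V$.
\end{proposition}
\begin{proof}
Each $N_x$ is Lagrangian for the dual form on $W$, and $\dim V+\dim N_x=\dim W$.
Hence $V\cap N_x\neq0$ if and only if $V^\perp\cap N_x\ne0$.
By \eqref{eq:schubert}, the two divisors have the same support.
Both are reduced for general $V$, by Kleiman's transversality theorem \cite{Kle}.
\end{proof}

The quartic scroll $\P^1\times\P^1\subset\P^5$ is Legendrian, and the proposition accounts for the degree $2$ found for it in \cite[\S6.4]{DDP}.

\subsection{The differential}\label{sec:diff}
Let $\widehat X$ be the complement of the zero section in the total space of $L^{-1}$.
Rational sections of $L^j$ are homogeneous rational functions of degree $j$ on $\widehat X$.
Sections of $K_X\otimes L^{r+1}$ are homogeneous forms of top degree on $\widehat X$, and in these terms $J(v)=dv_0\wedge\dots\wedge dv_r$.

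Suppose $J(v)\neq0$.
Let $\partial_0,\dots,\partial_r$ be the rational vector fields on $\widehat X$ with $\partial_iv_j=\delta_{ij}$.
We identify a tuple $\phi=(\phi_0,\dots,\phi_r)$ of rational functions on $\widehat X$ with the vector field $\sum\phi_i\partial_i$.
Its divergence with respect to the form $J(v)$ is $\dv\phi=\sum\partial_i\phi_i$.
For a rational function $f$, we have
\begin{equation}\label{eq:leibniz}
\dv(f\phi)=f\dv\phi+\phi(f).
\end{equation}
For $\phi\in W^{r+1}$, we have
\begin{equation}\label{eq:dJ}
\dv(\phi)\,J(v)=\sum_iJ(v_0,\dots,\phi_i,\dots,v_r),
\end{equation}
where $\phi_i$ replaces $v_i$.
The right side is the derivative of $J$ at $v$ in the direction $\phi$.
In particular, the elements of
\[
T_V=\{\dv\phi\mid\phi\in W^{r+1}\}
\]
are rational functions on $X$ with polar divisor at most $R(V)$.

\begin{proposition}\label{prop:reduction}
Suppose that for general $V$ the following holds: every rational vector field $\theta$ on $\widehat X$ with $\dv\theta=0$ and $\theta(W)\subset T_V$ is a constant linear combination of $\partial_0,\dots,\partial_r$.
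Then $\rho$ is birational onto its image.
\end{proposition}
\begin{proof}
Let $\widehat Z$ be the closure of the image of $J\colon W^{r+1}\to\cJ$.
For general $v$, generic smoothness and \eqref{eq:dJ} show that the tangent space to $\widehat Z$ at $J(v)$ is $T_V\cdot J(v)$.

Suppose $\rho(V')=\rho(V)$.
Choose a basis $v'$ of $V'$ with $J(v')=J(v)$, and let $\partial'_0,\dots,\partial'_r$ be the dual vector fields.
They have divergence zero, since the two volume forms agree.
Applying \eqref{eq:dJ} at $v'$, we see that $\partial'_j(w)J(v)$ is tangent to $\widehat Z$ for all $w\in W$.
Hence $\partial_j'(W)\subset T_V$.
By hypothesis, the functions $c_{ij}=\partial'_jv_i$ are constant.
Then $v_i-\sum_jc_{ij}v'_j$ is homogeneous of degree one and has zero differential, so it vanishes.
Thus $V=V'$.
\end{proof}

\section{Generic injectivity for incompressible $X$}\label{sec:incomp}

We first show that a finite projection of a Grassmannian can fail to be birational for only two reasons: either it has a symmetry, or its image is a linear space.
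We then find the varieties $X$ for which each of these occurs.

\subsection{Finite projections of Grassmannians}
In this subsection, $W$ is any vector space and $G=\Gr(m,W)$ with $2\le m\le\dim W-2$.
Recall that $T_VG=\Hom(V,W/V)$, and that the tangent directions of lines in $G$ are the maps of rank one.

\begin{theorem}\label{thm:grass}
Let $\rho\colon G\to\P^M$ be a morphism with $\rho^*\O(1)=\O_G(1)$, and suppose that $\rho(G)$ is not a linear subspace.
Then the degree of $G\to\rho(G)$ is the order of the group
\[
\Gamma=\{\gamma\in\Aut G\mid\rho\circ\gamma=\rho\}.
\]
\end{theorem}

Let $Z$ be the normalization of $\rho(G)$, let $Z^\circ$ be its smooth locus, and let $\pi\colon G\to Z$ be the finite map induced by $\rho$.
By a \emph{line} in $Z$ we mean a curve that maps isomorphically onto a line of $\P^M$.
The image of a line of $G$ is a line in $Z$.
The proof of the next lemma is modeled on \cite{HM}.

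\begin{lemma}\label{lem:lines}
If $\lambda\subset G$ is a general line, then every irreducible curve in $\pi^{-1}(\pi(\lambda))$ is a line.
\end{lemma}
\begin{proof}
Since $Z$ is normal and $\pi$ is finite, $\pi^{-1}(Z\setminus Z^\circ)$ has codimension at least two.
A general line misses it, so $\ell_0=\pi(\lambda)$ lies in $Z^\circ$.
Let $z\in\ell_0$ be a general point, which is then a general point of $Z$.
In particular, $\pi$ is \'etale over $z$, and $Z\to\rho(G)$ is an isomorphism near $z$.

The normal bundle $N$ of $\ell_0$ in $Z^\circ$ receives a generically surjective map from the globally generated bundle $N_{\lambda/G}$.
It also injects into $\O(1)^{M-1}$, the normal bundle of a line in $\P^M$.
Hence $N\cong\O(1)^p\oplus\O^q$ for some $p$ and $q$.
As $H^1(N(-z))=0$, the deformations of $\ell_0$ through $z$ form a smooth family of dimension $p$.
A general member $\ell$ is a line in $Z^\circ$ with
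\[
T_Z|_\ell\cong\O(2)\oplus\O(1)^p\oplus\O^q.
\]

Let $\mathcal C\subset T_zZ$ be the closure of the cone of tangent vectors to these lines.
It is irreducible.
It is not all of $T_zZ$, for otherwise $\rho(G)$ would contain its own embedded tangent space and would be linear.
The map that sends $\ell$ to its tangent direction has differential the evaluation map $H^0(N_\ell(-z))\to N_\ell(-z)|_z$.
Therefore, if $\ell$ is general and $\phi\ne0$ is tangent to $\ell$ at $z$, then $T_\phi\mathcal C$ is the fiber of $\O(2)\oplus\O(1)^p$ at $z$.
Equivalently,
\begin{equation}\label{eq:tangentcone}
T_\phi\mathcal C=\{\psi\in T_zZ\mid\langle\nu(z),\psi\rangle=0\text{ for all }\nu\in H^0(\ell,\Omega_Z|_\ell)\}.
\end{equation}

Take any $V\in\pi^{-1}(z)$, and identify $T_zZ$ with $T_VG$.
Let $\ell'$ be the irreducible component of $\pi^{-1}(\ell)$ through $V$.
It is a complete curve, smooth at $V$, with tangent vector $\phi$.
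Let $\nu$ be as in \eqref{eq:tangentcone}, and let $\xi$ be a global vector field on $G$ that vanishes at $V$.
Then $\langle\pi^*\nu,\xi\rangle$ is a regular function on $\ell'$, so it is constant.
Differentiating it at $V$ gives
\[
\langle\nu(z),\xi\cdot\phi\rangle=0,
\]
where the dot denotes the isotropy action on $T_VG$.
By \eqref{eq:tangentcone}, the vector $\xi\cdot\phi$ is tangent to $\mathcal C$.
Since $\phi$ is general in $\mathcal C$, it follows that $\mathcal C$ is invariant under the connected group $\operatorname{GL}(V)\times\operatorname{GL}(W/V)$.

Thus $\mathcal C$ is the set of maps of rank at most $j$, for some $j$ with $1\le j<\min(m,\dim W-m)$.
The singular locus of this set is the set of maps of rank at most $j-1$.
So the maps of rank at most one form the last non-zero term in the chain of iterated singular loci of $\mathcal C$.
In particular, they form a cone in $T_zZ$ that does not depend on the choice of $V\in\pi^{-1}(z)$.

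The tangent vector to $\ell_0$ therefore has rank one at every $V\in\pi^{-1}(z)$.
It is tangent to a line $\lambda'\subset G$ through $V$.
The lines $\pi(\lambda')$ and $\ell_0$ have the same tangent direction at $z$, so they are equal.
Finally, every irreducible curve in $\pi^{-1}(\ell_0)$ passes through some $V\in\pi^{-1}(z)$.
Since $\pi$ is \'etale at $V$, this curve is the corresponding line $\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grass}]
It suffices to show that every component of $G\times_ZG$ that dominates $Z$ is the graph of an automorphism.
Let $Y$ be the normalization of such a component, with its finite surjective projections $p_1,p_2\colon Y\to G$.

Let $\lambda$ be a general line.
By Lemma~\ref{lem:lines}, $p_2$ maps any irreducible curve in $p_1^{-1}(\lambda)$ onto a line $\lambda'$ with $\pi(\lambda')=\pi(\lambda)$.
The image of this curve in $G\times G$ is then the graph of an isomorphism $\lambda\to\lambda'$.
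Since $Y\to G\times G$ is injective over a general point of $\lambda$, the curve has degree one over $\lambda$.

Suppose that $p_1$ were ramified along a divisor.
Near a general point of this divisor, $p_1$ has the form $(z_1,z_2,\dots)\mapsto(z_1^e,z_2,\dots)$ with $e\geq2$.
By \cite{Kle}, $\lambda$ crosses the branch divisor transversally at the image of such a point.
Then some curve in $p_1^{-1}(\lambda)$ is ramified over $\lambda$, a contradiction.
By purity of the branch locus, $p_1$ is \'etale.
As $G$ is simply connected, $p_1$ is an isomorphism.
By symmetry, so is $p_2$.
\end{proof}

\subsection{Symmetries}
We return to an incompressible $X\subset\P^n$ and $G=\Gr(r+1,W)$.
We assume $n\ge r+2$, and define $\Gamma$ as in Theorem~\ref{thm:grass}.

\begin{proposition}\label{prop:symmetries}
The group $\Gamma$ has order two if $X$ is Legendrian, and is trivial otherwise.
\end{proposition}
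\begin{proof}
By Chow's theorem \cite{Cho}, an automorphism of $G$ either lies in $\PGL(W)$ or has the form $V\mapsto V^\perp$ for a non-degenerate bilinear form $b$ on $W$.
The second case occurs only for $n=2r+1$.
By \eqref{eq:schubert}, an element of $\Gamma$ preserves each Schubert divisor $\{V\mid V\cap N_x\ne0\}$, and this divisor determines $N_x$.

Suppose $g\in\Gamma\cap\PGL(W)$.
Then $gN_x=N_x$ for all $x$.
So $g$ preserves the dual variety $\bigcup_x|N_x|$, and by biduality it preserves $X$.
It fixes every tangent space of $X$, and hence it fixes $X$ pointwise, because the Gauss map is birational.
As $X$ is irreducible and non-degenerate, $g=1$.
This proves that $\Gamma$ has order at most two.

Suppose now that $V\mapsto V^\perp$ lies in $\Gamma$.
Its square is trivial, so $b$ is symmetric or skew-symmetric.
Moreover $N_x^\perp=N_x$, so each $\widehat T_x$ is maximal isotropic for the dual form, which we also denote by $b$.
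Let $\mathbf x$ be a local parametrization of the cone over $X$, and denote its derivatives by subscripts.
We have $b(\mathbf x_j,\mathbf x_k)=0$.
If $b$ were symmetric, then $b(\mathbf x_{ij},\mathbf x_k)$ would be symmetric in $i,j$ and skew in $j,k$, and so it would vanish.
Then $\mathbf x_{ij}\in\widehat T_x$, and $X$ would be linear.
Hence $b$ is symplectic and $X$ is Legendrian.
The converse is Proposition~\ref{prop:legendrian}.
\end{proof}

\subsection{Linear images}

\begin{proposition}\label{prop:linear}
Let $X\subset\P^n$ be incompressible with $n\ge r+2$, and suppose that $\rho(G)$ is a linear space.
Then $X$ is a rational normal curve or a Legendrian curve in $\P^3$.
\end{proposition}

The hypothesis says that $\rho\colon G\to|\cJ|$ is finite and surjective.
We treat curves and higher dimensional varieties separately.

\begin{proof}[Proof for $r=1$]
Here $\dim\cJ=2n-1$.
If $n=3$, then the kernel of $J\colon\bigwedge^2W\to\cJ$ is spanned by a $2$-form on $W^*$ that vanishes on every $\widehat T_x$.
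This form is not decomposable, because $\rho$ is a morphism.
So it is symplectic, and $X$ is Legendrian.

Suppose $n\ge4$.
Let $0=a_0<1=a_1<\dots<a_n$ be the vanishing sequence of $W$ at an arbitrary point.
Sections of orders $a_i<a_j$ have a Jacobian of order $a_i+a_j-1$.
So the sums $a_i+a_j$ with $i<j$ take at most $2n-1$ values.
Every pair $(i,j)$ lies on a chain of pairs from $(0,1)$ to $(n-1,n)$ in which one index increases by one at each step.
Along such a chain we see $2n-1$ strictly increasing sums.
Hence $a_i+a_j$ depends only on $i+j$.
This gives $a_{i+1}-a_i=a_{j+1}-a_j$ whenever $j\ge i+2$.
Since $n\geq4$, all the differences are equal, and so $a_i=i$.

Thus $X$ has no inflection points.
By Pl\"ucker's formula, $\deg X+n(g-1)=0$, where $g$ is the genus.
So $g=0$ and $\deg X=n$.
\end{proof}

\begin{proof}[Proof for $r\ge2$]
We derive a contradiction from the following consequence of finiteness.
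If $\Sigma\subset G$ is a subvariety and $F\subset\cJ$ is a subspace, then
\begin{equation}\label{eq:codim}
\rho(\Sigma)\subset|F|\quad\Longrightarrow\quad\codim(F,\cJ)\le\codim(\Sigma,G).
\end{equation}

\emph{Step 1: the second fundamental form.}
Let $x\in X$ be general.
Trivialize $L$ and choose coordinates centered at $x$ so that $1,y_1,\dots,y_r\in W$.
The quadratic parts of the elements of $N_x$ form a space of quadrics $\II$.
These quadrics have no common singular point, because the Gauss map is an immersion at $x$.

We also have $\dim\II\ge2$.
Indeed, the partial derivatives of the cubics in the third fundamental form lie in $\II$ \cite[\S1]{GH}.
If $\II$ were spanned by one quadric, necessarily of rank $r\ge2$, then the third fundamental form would vanish.
The second osculating space would then be constant, and we would have $n=r+1$.

By \eqref{eq:local}, $\cJ$ contains $1$ and all $\partial w/\partial y_i$ with $w\in N_x$.
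So $\cJ$ surjects onto $\O_x/\m_x^2$.
Let $\mathcal Q$ be the space of quadratic parts of the elements of $\cJ\cap\m_x^2$.
The first formula in \eqref{eq:local} shows that $\II\subset\mathcal Q$.
Replacing $y_i,y_j$ in $J(1,y_1,\dots,y_r)$ by two elements of $N_x$ shows that
\begin{equation}\label{eq:minors}
\frac{\partial Q}{\partial y_i}\frac{\partial Q'}{\partial y_j}-\frac{\partial Q}{\partial y_j}\frac{\partial Q'}{\partial y_i}\in\mathcal Q\qquad\text{for all }Q,Q'\in\II.
\end{equation}

Consider the Schubert variety of all $V$ that vanish at $x$ and satisfy $\dim(V\cap N_x)\ge2$.
It has codimension $(r+1)+2$, and its Jacobians lie in $\m_x^3$.
By \eqref{eq:codim}, $\dim\mathcal Q\le2$.
So $\II=\mathcal Q$ is a pencil.

\emph{Step 2: the pencil.}
Write $\II=\langle Q,Q'\rangle$ with $Q$ singular.
For a non-zero $e\in\ker Q$, the linear form $l=\partial_eQ'$ is non-zero.
By \eqref{eq:minors}, the product of $l$ with any partial derivative of $Q$ lies in $\II$.

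If $Q$ has rank at least two, these products span $\II$.
Then $Q=ll'$ with $l'$ independent of $l$, and $\II=\langle l^2,ll'\rangle$.
If $Q=z^2$, then either some $\partial_eQ'$ is independent of $z$, in which case $\II=\langle z^2,z\,\partial_eQ'\rangle$, or $Q'$ vanishes on $\ker z$ and is divisible by $z$.
In all cases $\II=\langle z^2,zy\rangle$ for two independent linear forms $y,z$.
As there is no common singular point, $r=2$.

\emph{Step 3: surfaces.}
At each point near $x$, the quadrics of $\II$ vanish in a unique tangent direction.
Choose new analytic coordinates $y,z$ centered at $x$ in which this direction is $\partial/\partial y$.
Then all $w\in W$ satisfy one equation
\[
w_{yy}=\alpha w_z+\beta w_y+\gamma w
\]
with holomorphic coefficients.
Put $a=\alpha(x)$.
Give $y$ weight $1$ and $z$ weight $2$, and let $W^j\subset W$ consist of the elements with no terms of weight less than $j$.

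The term $h$ of lowest weight in any $w\in W$ satisfies $h_{yy}=ah_z$.
In each weight this equation has one solution up to scaling, and the solution is determined by its coefficient of $z^i$ or $yz^i$.
The first five solutions are
\[
h_0=1,\quad h_1=y,\quad h_2=z+\tfrac a2y^2,\quad h_3=yz+\tfrac a6y^3,\quad h_4=z^2+ay^2z+\tfrac{a^2}{12}y^4.
\]
The coefficients of $1,y,z,yz,z^2$ are independent linear forms on $W$, because $\dim\II=2$.
They cut out $W^5$, which therefore has codimension five.
Hence each of $h_0,\dots,h_4$ is the lowest term of an element of $W$.

If three sections have lowest terms $h_i,h_j,h_k$, then their Jacobian is $J(h_i,h_j,h_k)$, which has weight $i+j+k-3$, plus terms of higher weight.
Let
\[
\Sigma=\{V\mid\dim(V\cap W^2)\ge2,\ V\cap W^4\ne0\}.
\]
This Schubert variety has codimension three.
Its general member has a basis with lowest terms $h_0,h_2,h_4$.
So the Jacobians of $\Sigma$ have weight at least three.
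If $a=0$, they have weight at least four, since $J(1,z,z^2)=0$.

On the other hand,
\begin{gather*}
J(h_0,h_1,h_2)=1,\qquad J(h_0,h_1,h_3)=y,\\
J(h_0,h_1,h_4)=2z+ay^2,\qquad J(h_0,h_2,h_3)=-z+\tfrac a2y^2.
\end{gather*}
If $a\neq0$, these are four independent polynomials of weight less than three.
If $a=0$, then the first three together with $J(h_1,h_2,h_3)=-yz$ are four independent polynomials of weight less than four.
Either way, $\rho(\Sigma)$ lies in a linear subspace of $|\cJ|$ of codimension at least four.
This contradicts \eqref{eq:codim}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}
If $n=r+1$, then $G$ is a projective space and $\rho$ is a linear embedding, in agreement with the theorem.
Suppose $n\ge r+2$.
If $\rho(G)$ is not linear, then $\deg\rho$ is given by Theorem~\ref{thm:grass} and Proposition~\ref{prop:symmetries}.
It is $2$ for Legendrian $X$ and $1$ otherwise.

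If $\rho(G)$ is linear, then $\deg\rho$ is the Pl\"ucker degree of $G$.
By Proposition~\ref{prop:linear}, $X$ is a rational normal curve or a Legendrian curve in $\P^3$.
The degree of $\Gr(2,n+1)$ is $\frac{(2n-2)!}{n!(n-1)!}$, which equals $2$ for $n=3$.
Finally, every rational normal curve falls in this case, because its map $\rho$ has target $\P^{2n-2}$.
\qed

\section{Generic injectivity for sufficiently ample embeddings}\label{sec:ample}

Our goal is to verify the hypothesis of Proposition~\ref{prop:reduction}.
A vector field $\theta$ as in that proposition satisfies $\theta(w)=\dv\Psi(w)$ for some linear map $\Psi\colon W\to W^{r+1}$.
We will find a section $w$ on which $\Psi$ commutes with multiplication by $r$ independent rational functions.
The Leibniz rule will then force $\theta$ to have constant coefficients.

Throughout this section, $r\ge2$ and $A$ is a very ample line bundle on $X$.
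We write $\mathcal F(j)$ for $\mathcal F\otimes A^j$.
We assume that $L(-2)$ is very ample, and we take $W=H^0(X,L)$ and $s=n-r$.
For $x\in X$, the space $N_x$ contains the products of two sections of $A$ vanishing at $x$ with a section of $L(-2)$.
This has two consequences:
\begin{enumerate}
\item[(a)] a general element of $N_x$ has a non-degenerate quadratic part at $x$;
\item[(b)] the linear system $N_x$ embeds $X\setminus\{x\}$.
\end{enumerate}

Let $\cD$ be the bundle of differential operators of order at most one on $L$.
It sits in an exact sequence
\begin{equation}\label{eq:atiyah}
0\to\O_X\to\cD\to T_X\to0.
\end{equation}
Its rational sections are the rational vector fields on $\widehat X$ that are invariant under scaling, and $\O_X$ is spanned by the Euler field $\mathbf e$.
We set
\begin{equation}\label{eq:delta}
\delta=(r+1)\bigl(h^0(L(3))-h^0(L)+r+1\bigr)+h^0(\cD(1))+h^0(\cD(2)).
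\end{equation}

\subsection{Projections from points of $X$}

\begin{lemma}\label{lem:points}
Let $U$ be a space of sections of a line bundle on $X$, of dimension $j+1\ge2$ and without fixed divisor.
If $j\geq2$, assume that $U$ maps $X$ onto a variety of dimension at least two.
Then the tuples in $X^j$ that do not impose independent conditions on $U$ form a closed subset of codimension at least two.
\end{lemma}
\begin{proof}
We use induction on $j$.
The base locus of $U$ has codimension at least two, which settles the case $j=1$.
Let $j\geq2$.
For $p$ outside the base locus, let $U_p\subset U$ be the subspace of sections vanishing at $p$.
The tuples in $X^{j-1}$ that fail for $U_p$ always form a proper closed subset.
So it suffices to check that $U_p$ satisfies the hypotheses when $p$ is general.

The base locus of $U_p$ consists of the base locus of $U$ and the fiber through $p$, and both have codimension at least two.
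The image of $X$ under $U_p$ is the projection of its image under $U$ from a general point of that image.
If $j\geq3$, this projection has dimension at least two, since the only surface that is a cone over its general point is a plane.
\end{proof}

Fix independent sections $x_0,x_1\in H^0(A)$, and set $f=x_1/x_0$.

\begin{proposition}\label{prop:special}
Let $p_1,\dots,p_s\in X$ be general points, and let $V\subset W$ be the space of sections that vanish at all of them.
Then $V$ has a basis $v=(v_0,\dots,v_r)$ with $J(v)\ne0$, and the following statements hold.
\begin{enumerate}
\item If $\phi\in W^{r+1}$ and $\dv(\phi)J(v)$ vanishes to order at least two at $p_i$, then all components of $\phi$ vanish at $p_i$.
\item Let $\phi$ be a tuple of rational sections of $L$ such that $x_0^j\phi\in H^0(L(j))^{r+1}$.
If $\phi(f)=0$, then the vector field $\phi$ satisfies $x_0^j\phi\in H^0(\cD(j))$.
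\end{enumerate}
\end{proposition}
\begin{proof}
The points impose independent conditions, so $\dim V=r+1$.
Let $p$ be one of them.
The space $N_p$ has dimension $s$, and the other $s-1$ points cut out a line $V\cap N_p$ in it.
A general hyperplane section of a non-degenerate variety spans the hyperplane, so this line is a general point of $|N_p|$.
By (a), it is spanned by a section $t$ with non-degenerate quadratic part at $p$.
For dimension reasons, $V$ has a basis $t,y_1,\dots,y_r$ in which the $y_i$ are local coordinates at $p$, once $L$ is trivialized.
Its Jacobian is $t-Et\ne0$.

Statement (1) does not depend on the basis of $V$, so we may use this one.
By \eqref{eq:local} and \eqref{eq:dJ},
\[
\dv(\phi)J(v)\equiv\phi_0(p)-\sum_{i=1}^r\phi_i(p)\frac{\partial t}{\partial y_i}\pmod{\m_p^2}.
\]
The linear parts of the $\partial t/\partial y_i$ are independent, and (1) follows.

For (2), let $\cD_f\subset\cD$ be the subsheaf of vector fields that annihilate $f$.
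It is saturated of rank $r$, so it is a subbundle over an open set $X^\circ$ whose complement has codimension at least two.
Consider the map
\[
\iota\colon\cD_f\to L^{\oplus(r+1)},\qquad\xi\mapsto(\xi v_0,\dots,\xi v_r).
\]
We claim that $\iota$ is injective on fibers outside a set of codimension two.

For $x\in X^\circ$, let $U_x\subset W$ be the common kernel of the linear forms $w\mapsto(\xi w)(x)$, where $\xi\in\cD_f|_x$.
Since $L$ is very ample, $U_x$ has codimension $r$, and so $\dim U_x=s+1$.
The map $\iota$ is injective at $x$ if and only if $\dim(V\cap U_x)=1$.
This holds if and only if $p_1,\dots,p_s$ impose independent conditions on $U_x$.
Now $U_x\supset N_x$, so by (b) and the assumption $r\geq 2$, Lemma~\ref{lem:points} applies to $U_x$.
Hence the pairs $(x,(p_1,\dots,p_s))$ for which injectivity fails have codimension at least two in $X^\circ\times X^s$.
Since the $p_i$ are general, the claim follows.

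In the situation of (2), $x_0^j\phi$ is a rational section of $\cD_f(j)$ whose image under $\iota$ is regular.
By the claim, it is a regular section of $\cD(j)$ outside codimension two, and hence everywhere.
\end{proof}

\subsection{Relations among divergences}
We keep the function $f=x_1/x_0$.
Given $v$ with $J(v)\ne0$, let $\cS_v(f)$ be the space of quadruples $(\phi^0,\phi^1,\phi^2,\phi^3)$ of elements of $W^{r+1}$ such that
\begin{equation}\label{eq:relation}
\dv\phi^{\alpha+2}-2f\dv\phi^{\alpha+1}+f^2\dv\phi^\alpha=0\qquad\text{for }\alpha=0,1.
\end{equation}
These equations say that there are rational functions $g,g'$ with
\begin{equation}\label{eq:solution}
\dv\phi^\alpha=f^\alpha g+\alpha f^{\alpha-1}g'\qquad\text{for }0\le\alpha\le3.
\end{equation}
Let $\cS^0(f)$ be the space of quadruples of elements of $W^{r+1}$ that have the form $(\phi,f\phi,f^2\phi,f^3\phi)$.
It does not depend on $v$, and by \eqref{eq:leibniz} it is contained in $\cS_v(f)$.

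\begin{proposition}\label{prop:estimate}
For general $v$, we have $\dim\cS_v(f)/\cS^0(f)\le\delta$.
\end{proposition}
\begin{proof}
Multiply \eqref{eq:relation} by $x_0^2J(v)$.
By \eqref{eq:dJ}, this exhibits $\cS_v(f)$ as the kernel of a linear map that depends polynomially on $v$.
Its dimension is therefore upper semi-continuous, and it suffices to prove the bound for the $v$ of Proposition~\ref{prop:special}.

To a quadruple in $\cS_v(f)$, associate the differences
\begin{align*}
\Delta_1&=\phi^1-f\phi^0,\\
\Delta_2&=\phi^2-2f\phi^1+f^2\phi^0,\\
\Delta_3&=\phi^3-3f\phi^2+3f^2\phi^1-f^3\phi^0.
\end{align*}
We have $x_0^j\Delta_j\in H^0(L(j))^{r+1}$, and the quadruple lies in $\cS^0(f)$ if all three differences vanish.
We bound them one at a time.

Let $p$ be one of the points $p_i$, and put $c=f(p)$.
In \eqref{eq:solution} we have $g=\dv\phi^0$ and $g'=\dv\phi^1-fg$, so $gJ(v)$ and $g'J(v)$ are regular at $p$.
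The element $\psi=\phi^3-3c\phi^2+3c^2\phi^1-c^3\phi^0$ of $W^{r+1}$ satisfies
\[
\dv\psi=(f-c)^3g+3(f-c)^2g'.
\]
Hence $\dv(\psi)J(v)$ vanishes to order at least two at $p$.
By Proposition~\ref{prop:special}(1), $\Delta_3(p)=\psi(p)=0$.
Thus the components of $x_0^3\Delta_3$ vanish at the $s=h^0(L)-r-1$ general points $p_i$.
The condition $\Delta_3=0$ therefore has codimension at most
\[
(r+1)\bigl(h^0(L(3))-h^0(L)+r+1\bigr)
\]
in $\cS_v(f)$.

Assume $\Delta_3=0$.
Then $\phi^2-f\phi^1=f\Delta_1+\Delta_2$ and $\phi^3-2f\phi^2+f^2\phi^1=f\Delta_2$.
Using \eqref{eq:leibniz}, the two equations \eqref{eq:relation} become
\[
\dv\Delta_2+2\Delta_1(f)=0,\qquad \dv(f\Delta_2)+2f\Delta_1(f)+2\Delta_2(f)=0.
\]
Subtracting $f$ times the first from the second gives $3\Delta_2(f)=0$.
By Proposition~\ref{prop:special}(2), $x_0^2\Delta_2\in H^0(\cD(2))$.
So the further condition $\Delta_2=0$ has codimension at most $h^0(\cD(2))$.

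If $\Delta_2=0$ as well, then $\Delta_1(f)=0$, and hence $x_0\Delta_1\in H^0(\cD(1))$.
So the last condition $\Delta_1=0$ has codimension at most $h^0(\cD(1))$.
The three bounds add up to $\delta$.
\end{proof}

\subsection{Recovering the projection}

\begin{lemma}\label{lem:irreducible}
For general $V$, the divisor $R(V)$ is reduced and irreducible, and it is not contained in any member of $|L|$.
\end{lemma}
\begin{proof}
It is reduced by Kleiman's theorem.
The variety $P=\{(x,[w])\mid w\in N_x\}$ is a projective bundle over $X$ of dimension $n-1$.
By (a), the map $P\to|W|$ is generically finite onto its image.
The subspace $|V|\subset|W|$ has codimension $n-r<n-1$, so its preimage in $P$ is irreducible by Bertini's theorem \cite[Theorem~3.3.1]{Laz}.
By \eqref{eq:schubert}, this preimage maps onto $R(V)$.

Finally, let $g$ be the genus of a general curve section of $X$.
Then
\[
(R(V)-L)\cdot L^{r-1}=2g-2+L^r>0,
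\]
because $L^r\geq3^r$.
So $L-R(V)$ is not effective.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $X$ be a smooth projective variety of dimension $r\geq2$.
Suppose that $A$ and $L(-2)$ are very ample, and that
\[
h^0(L(-3))>r\delta,
\]
where $\delta$ is defined by \eqref{eq:delta}.
Then the projection-ramification map of the complete linear series of $L$ is birational onto its image.
\end{theorem}
\begin{proof}
Choose $x_0,\dots,x_r\in H^0(A)$ so that the functions $f_j=x_j/x_0$, for $1\le j\le r$, are algebraically independent.
Let $v$ be general, so that Lemma~\ref{lem:irreducible} holds and Proposition~\ref{prop:estimate} holds for each $f_j$.
Let $\theta$ be a rational vector field with $\dv\theta=0$ and $\theta(W)\subset T_V$.
By Proposition~\ref{prop:reduction}, we must show that the functions $\theta(v_i)$ are constant.

Choose a linear map $\Psi\colon W\to W^{r+1}$ such that $\theta(w)=\dv\Psi(w)$ for all $w\in W$.
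If $w\in x_0^3H^0(L(-3))$, then $f_j^\alpha w\in W$ for $0\le\alpha\le3$, and
\[
\dv\Psi(f_j^\alpha w)=\theta(f_j^\alpha w)=f_j^\alpha\,\theta(w)+\alpha f_j^{\alpha-1}w\,\theta(f_j).
\]
This has the form \eqref{eq:solution}.
Hence $w\mapsto(\Psi(f_j^\alpha w))_{\alpha,j}$ defines a linear map
\[
x_0^3H^0(L(-3))\longrightarrow\bigoplus_{j=1}^r\cS_v(f_j)/\cS^0(f_j).
\]
The target has dimension at most $r\delta$, so the kernel contains some $w\ne0$.

Put $\phi=\Psi(w)$.
Then $\Psi(f_jw)=f_j\phi$ for all $j$.
Taking divergences gives
\[
f_j\theta(w)+w\,\theta(f_j)=f_j\dv\phi+\phi(f_j),
\]
and therefore $w\,\theta(f_j)=\phi(f_j)$.
The vector field $\phi-w\theta$ thus annihilates a transcendence basis of $\C(X)$.
It is consequently a multiple $h\mathbf e$ of the Euler field $\mathbf e=\sum v_i\partial_i$.
The function $h=(\phi_0-w\,\theta(v_0))/v_0$ is homogeneous of degree zero, so
\[
(r+1)h=\dv(h\mathbf e)=\dv\phi-\theta(w)-w\dv\theta=0.
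\]
We conclude that $\phi=w\theta$, that is, $\theta(v_i)=\phi_i/w$ for all $i$.

The poles of $\theta(v_i)$ therefore lie in the zero divisor of $w$.
They also lie in $R(V)$, because $\theta(v_i)\in T_V$.
By Lemma~\ref{lem:irreducible}, these two divisors have no common component.
So $\theta(v_i)$ is a regular function on $X$, and it is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:proofB}
If $r=1$, then $X$ has positive genus.
For large $k$, the bundle $L$ is very ample with $n\ge4$, and Theorem~\ref{thm:A}(3) applies.

Let $r\ge2$, and suppose that $L(-k)$ is nef.
All constants below depend only on $X$ and $A$.
For large $k$, Kodaira's theorem gives $H^i(L(j))=0$ for $i>0$ and $j\geq-r-3$.
Thus $L(-3)$ is $0$-regular with respect to $A$, hence globally generated, and $L(-2)$ is very ample.

For $|j|\le3$, the Riemann--Roch theorem gives
\[
h^0(L(j))=\frac{L^r}{r!}+\sum_{i<r}L^i\cdot\tau_{ij},
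\]
where $\tau_{ij}$ is a rational cycle of dimension $i$ that does not depend on $L$.
Every subvariety $T$ of dimension $i$ is a component of a complete intersection of divisors in some $|A^m|$.
Since $L(-k)$ is nef, we get
\[
0\le L^i\cdot T\le m^{r-i}\,L^i\cdot A^{r-i}\le(m/k)^{r-i}L^r.
\]
Therefore
\[
h^0(L(j))=\frac{L^r}{r!}\bigl(1+O(1/k)\bigr)\qquad\text{for }|j|\le3.
\]
By \eqref{eq:atiyah}, the numbers $h^0(\cD(1))$ and $h^0(\cD(2))$ are bounded independently of $L$.
As $L^r\geq k^r$, it follows that $\delta=O(L^r/k)$.
Hence $h^0(L(-3))>r\delta$ once $k$ is large, and Theorem~\ref{thm:criterion} applies.
\qed

\end{document}
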